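# Multiuser Mismatched Decoding via the Ordinary Union Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives short proofs of the two main theorems of Scarlett, Martinez and Guillén i Fàbregas on multiuser random coding with a fixed decoding metric: the ensemble-tight error exponents of the multiple-access channel, and the rate of refined superposition coding. The original proofs rest on two-sided bounds for multiply-indexed unions, obtained with de Caen's inequality. We dispense with these bounds. For the multiple-access channel, we discard codewords until the ordinary union bound becomes tight, and read the exponent off the rates that remain. For refined superposition coding, the relevant probability is simply a product. The proofs cover all non-negative metrics and all finite auxiliary alphabets, and assume only three textbook facts about types.

**Index Terms.** Mismatched decoding, multiple-access channel, ensemble tightness, error exponents, superposition coding, union bound.

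## I. Introduction

In mismatched decoding, the receiver maximizes a prescribed metric that need not be the likelihood; see [2] for a survey. The basic achievable rate for a discrete memoryless channel (DMC) is the LM rate of Hui [3] and of Csiszár and Körner [4]. Lapidoth [5] found an achievable region for the multiple-access channel (MAC) and used it to improve on the LM rate. Somekh-Baruch [6] analyzed superposition coding. Scarlett, Martinez and Guillén i Fàbregas determined the exact exponents of the constant-composition ensemble for the MAC [1, Thm. 1], following the conference paper [7]. They also introduced refined superposition coding and derived its rate [1, Thm. 7].

In both ensembles, competing messages share parts of their codewords, so a union bound over all messages can have the wrong exponent. Nazari *et al.* [8] bounded the MAC error probability from below by inclusion–exclusion, and obtained tightness at low rates. The analysis in [1] reaches all rates through two lemmas on doubly-indexed unions, whose lower bounds come from de Caen's inequality [9]. The same inequality is used for the analogous step in the later work [10].

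Our contributions are the following.

1. We prove [1, Thm. 1] without those lemmas or de Caen's inequality. For each joint type, we keep a subcode in which a competitor of that type, if one exists, is unique with high probability. The lower bound is then a sum over disjoint events.
2. We give an explicit formula for the passage from distributions to joint types, a step that is only sketched in [1]. The formula preserves the marginal constraints and the metric inequality exactly.
3. We prove [1, Thm. 7] from one product bound. The proof in [1] is written for a binary auxiliary alphabet, and relies on the union lemmas, a continuity property of the optimal value, and the achievability of the LM rate. Ours treats every finite alphabet and takes none of these as input.

The decomposition into joint types and the three union bounds in (8) are those of [1]. The observation that the superposition error event splits over the auxiliary symbols is also made there. Discarding events before bounding a union from below is an old device, due to Kounias [11] and discussed for single-user codes by Barg [12]. Our choice of subcode rates is the greedy rule for polymatroids [13]. We do not revisit the dual expressions or continuous-alphabet extensions of [1].

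### A. System Setup

All alphabets are finite and all rates are non-negative.

*1) Mismatched Single-User Channel:* A uniformly chosen codeword of length $n$ is sent over a DMC $W(y|x)$. Given a metric $q\ge0$, the decoder selects a codeword maximizing $q^n(\mathbf x,\mathbf y)=\prod_t q(x_t,y_t)$, breaking ties uniformly. A rate $R$ is achievable if, for every $\delta>0$, there are codes with at least $e^{n(R-\delta)}$ codewords whose error probability tends to zero.

*2) Mismatched Multiple-Access Channel:* The channel is $W(y|x_1,x_2)$ and the metric is $q(x_1,x_2,y)\ge0$. User $\nu\in\{1,2\}$ has $M_\nu$ codewords, and the decoder maximizes $q^n$ over all pairs of codewords. The other user is denoted by $\nu^c$.

### B. Notation

We write $[c]^+=\max\{0,c\}$ and
$$\ell(P)=\sum_z P(z)\log q(z),$$
with $\log0=-\infty$ and $0\log0=0$. Sequences of joint type $P$ thus have metric $e^{n\ell(P)}$. We write $f_n\doteq g_n$ if $f_n=e^{o(n)}g_n$. Limits may be taken along a subsequence of block lengths.

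We use the following facts [14, Ch. 2]. In them, $V_n$ are joint types on $\mathcal A\times\mathcal B$ converging to $V$, and $\mathbf a,\mathbf b$ are sequences whose types are the marginals of $V_n$.

- **(T1)** The number of joint types is polynomial in $n$.
- **(T2)** If $\mathbf A$ is uniform on the type class of $\mathbf a$, then $(\mathbf A,\mathbf b)$ has joint type $V_n$ with probability $\doteq e^{-nI_V(A;B)}$.
- **(T3)** If $\mathbf B$ is the output of a DMC $W$ with input $\mathbf a$, and $V_n$ vanishes wherever $W$ does, then $(\mathbf a,\mathbf B)$ has joint type $V_n$ with probability $\doteq e^{-nD(V\|V_A\times W)}$.

These probabilities do not depend on the choice of $\mathbf a$ and $\mathbf b$.

## II. Multiple-Access Channel

Fix input distributions $Q_1,Q_2$ and put $P^*=Q_1\times Q_2\times W$. Let $Q_{\nu,n}$ be a type that has the support of $Q_\nu$ and differs from it by at most $1/n$ in each entry. All codewords are drawn independently, those of user $\nu$ uniformly from the type class of $Q_{\nu,n}$.

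By symmetry, we may suppose that $(1,1)$ is sent. Its competitors $(i,j)$ fall into three classes:

- the *1-competitors*, with $i\ne1$ and $j=1$;
- the *2-competitors*, with $i=1$ and $j\ne1$;
- the *12-competitors*, with $i\ne1$ and $j\ne1$.

For $\tau\in\{1,2,12\}$, let $\bar p_{e,\tau}$ be the probability that some $\tau$-competitor has a metric at least as large as that of $(1,1)$. In that event the decoder errs with probability at least $1/2$. Hence the average error probability satisfies
$$\tfrac12\max_\tau\bar p_{e,\tau}\le\bar p_e\le\sum_\tau\bar p_{e,\tau}.\tag{1}$$

### A. Error Exponents

Define the following sets of distributions on $\mathcal X_1\times\mathcal X_2\times\mathcal Y$:
$$
\begin{aligned}
\mathcal S&=\{P:\ P_{X_1}=Q_1,\ P_{X_2}=Q_2\},\\
\mathcal T_\nu(P)&=\{\tilde P:\ \tilde P_{X_\nu}=P_{X_\nu},\ \tilde P_{X_{\nu^c}Y}=P_{X_{\nu^c}Y},\ \ell(\tilde P)\ge\ell(P)\},\\
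\mathcal T_{12}(P)&=\{\tilde P:\ \tilde P_{X_1}=P_{X_1},\ \tilde P_{X_2}=P_{X_2},\ \tilde P_Y=P_Y,\ \ell(\tilde P)\ge\ell(P)\}.
\end{aligned}
$$
For a given $\tilde P$, write $I_\nu=I_{\tilde P}(X_\nu;Y)$ and $J=D(\tilde P\|\tilde P_{X_1}\times\tilde P_{X_2}\times\tilde P_Y)$. When $P\in\mathcal S$ and $\tilde P\in\mathcal T_{12}(P)$, $J$ is the quantity $D(\tilde P\|Q_1\times Q_2\times P_Y)$ of [1]. By the chain rule,
$$J=I_2+I_{\tilde P}(X_1;X_2,Y)=I_1+I_{\tilde P}(X_2;X_1,Y)\ge I_1+I_2.\tag{2}$$
Finally, set
$$
\begin{aligned}
G_\nu(\tilde P)&=\big[I_{\tilde P}(X_\nu;X_{\nu^c},Y)-R_\nu\big]^+,\\
G_{12}(\tilde P)&=\max\{0,\ I_1-R_1,\ I_2-R_2,\ J-R_1-R_2\}.
\end{aligned}\tag{3}
$$

**Theorem 1** ([1, Thm. 1]). *Consider any mismatched discrete memoryless MAC, and let $\tau\in\{1,2,12\}$. Suppose that $M_\nu\doteq e^{nR_\nu}$ for $\nu=1,2$, and that there is at least one $\tau$-competitor. Then*
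$$\lim_{n\to\infty}-\frac1n\log\bar p_{e,\tau}=E_\tau\triangleq\min_{P\in\mathcal S}\ \min_{\tilde P\in\mathcal T_\tau(P)}\ D(P\|P^*)+G_\tau(\tilde P).\tag{4}$$

*Proof.* Until Step 4, assume that $q>0$ on the support of $P^*$.

*Step 1 (Reduction to joint types).* Call a pair of joint types $(P_n,\tilde P_n)$ *admissible* if $P_n$ has input marginals $Q_{1,n},Q_{2,n}$, the support of $P_n$ lies in that of $P^*$, and $\tilde P_n\in\mathcal T_\tau(P_n)$. Call a $\tau$-competitor a *match* if its two codewords and the output have joint type $\tilde P_n$.

Let $\pi(P_n,\tilde P_n)$ be the probability that the transmitted codewords and the output have joint type $P_n$ and that there is a match. The error event is the union of these events over admissible pairs, so (T1) gives
$$\bar p_{e,\tau}\doteq\max_{\text{admissible}}\pi(P_n,\tilde P_n).\tag{5}$$
We claim that whenever admissible pairs converge to $(P,\tilde P)$,
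$$\pi(P_n,\tilde P_n)\doteq e^{-n(D(P\|P^*)+G_\tau(\tilde P))}.\tag{6}$$
By (T2) and (T3), the transmitted triple has joint type $P_n$ with probability
$$\doteq e^{-nI_P(X_1;X_2)}\,e^{-nD(P\|P_{X_1X_2}\times W)}=e^{-nD(P\|P^*)}.\tag{7}$$
Condition on such a triple, and let $h_n$ be the probability that there is a match. To obtain (6), we must show that $h_n\doteq e^{-nG_\tau(\tilde P)}$.

*Step 2 (The probability of a match).* For $\tau=\nu$, the competitors are matches independently, each with probability $p_n\doteq e^{-nI_{\tilde P}(X_\nu;X_{\nu^c},Y)}$. Thus $h_n=1-(1-p_n)^{M_\nu-1}\doteq\min\{1,M_\nu p_n\}$, as required.

Now let $\tau=12$. By (2) and two applications of (T2), a given competitor is a match with probability $\doteq e^{-nJ}$. A match also requires each user to have a non-transmitted codeword with the correct joint type with the output. The union bound, applied to each codebook and to the set of pairs, gives
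$$h_n\le e^{o(n)}\min\{1,\ M_1e^{-nI_1},\ M_2e^{-nI_2},\ M_1M_2e^{-nJ}\}\doteq e^{-nG_{12}(\tilde P)}.\tag{8}$$

For the lower bound, reduce the rates to
$$r_1=\min\{R_1,\ J-I_2\},\qquad r_2=\min\{R_2,\ J-I_1,\ J-r_1\}.\tag{9}$$
Fix $\delta>0$ and keep only the first $N_\nu=\lceil e^{n(r_\nu-\delta)}\rceil$ non-transmitted codewords of user $\nu$. For large $n$, there are enough of them.

Condition on the codewords of a kept pair $(i,j)$ that is a match. Any other kept pair changes $i$ alone, $j$ alone, or both. By (T2), (2) and the union bound, the probability of a second match among the kept pairs is at most $e^{o(n)}$ times
$$(N_1-1)e^{-n(J-I_2)}+(N_2-1)e^{-n(J-I_1)}+(N_1-1)(N_2-1)e^{-nJ}\le3e^{-n\delta}.$$
Hence each of the $N_1N_2$ events "$(i,j)$ is the only kept match" has probability $\doteq e^{-nJ}$. These events are disjoint, so
$$h_n\ge e^{-n(J-r_1-r_2+2\delta)-o(n)}.$$
Substituting first $r_2$ and then $r_1$ from (9), we find
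$$
\begin{aligned}
J-r_1-r_2&=\max\{J-r_1-R_2,\ I_1-r_1,\ 0\}\\
&=\max\{J-R_1-R_2,\ I_2-R_2,\ I_1-R_1,\ I_1+I_2-J,\ 0\}.
\end{aligned}
$$
This equals $G_{12}(\tilde P)$, because $I_1+I_2\le J$. Since $\delta$ is arbitrary, (6) follows.

*Step 3 (The limit).* Choose a subsequence along which $-\frac1n\log\bar p_{e,\tau}$ tends to its limit inferior and the maximizers in (5) converge, say to $(P,\tilde P)$. Since $q>0$ on the support of $P^*$ and $\ell$ is upper semicontinuous,
$$\ell(\tilde P)\ge\limsup\ell(\tilde P_n)\ge\lim\ell(P_n)=\ell(P).\tag{10}$$
Thus $(P,\tilde P)$ is feasible in (4), and by (6) its objective value equals the limit inferior.

Conversely, Lemma 1 in the Appendix shows that every feasible pair with finite objective value is a limit of admissible pairs, one for each large $n$. By (5) and (6), the limit superior is at most that value. Therefore the limit exists, the minimum in (4) is attained, and the two are equal.

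*Step 4 (Vanishing metrics).* Suppose that $q=0$ at a point in the support of $P^*$. By (T1) and (7), the joint type of the transmitted triple tends to $P^*$ in probability. Its metric is then zero with probability tending to one, so $\bar p_{e,\tau}\to1$. Also $E_\tau=0$: take $P=P^*$, for which $\ell(P)=-\infty$, and let $\tilde P$ be the product of the marginals prescribed by $\mathcal T_\tau(P^*)$. ∎

The rates in (9) explain the form of $G_{12}$. They maximize $r_1+r_2$ subject to $r_\nu\le R_\nu$ within the pentagon $\{r_1\le J-I_2,\ r_2\le J-I_1,\ r_1+r_2\le J\}$. The exponent $G_{12}$ is the amount by which this sum falls short of $J$.

### B. Achievable Rate Region

Lapidoth's region [5] consists of the pairs $(R_1,R_2)$ satisfying
$$R_\nu\le\min_{\tilde P\in\mathcal T_\nu(P^*)}I_{\tilde P}(X_\nu;X_{\nu^c},Y)\quad(\nu=1,2),\qquad R_1+R_2\le\min_{\substack{\tilde P\in\mathcal T_{12}(P^*)\\ I_1\le R_1,\ I_2\le R_2}}J.\tag{11}$$
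By (1) and Theorem 1, the exponent of $\bar p_e$ is exactly $\min_\tau E_\tau$.

**Corollary 1** ([1, Thm. 2]). *The exponent $\min_\tau E_\tau$ is positive in the interior of the region (11).*

*Proof.* If $E_\tau=0$, a minimizer in (4) has $P=P^*$ and $G_\tau(\tilde P)=0$. This $\tilde P$ shows that $(R_1+\epsilon,R_2+\epsilon)$ violates the corresponding condition in (11) for every $\epsilon>0$. ∎

## III. Superposition Coding

We now consider a single-user DMC. Fix a finite alphabet $\mathcal U$ and a distribution $Q_{UX}$, omitting any $u$ with $Q_U(u)=0$. Put $Q_u=Q_{X|U}(\cdot|u)$. In this section, $P^*=Q_{UX}\times W$ and $\ell(P)=\mathbb E_P[\log q(X,Y)]$.

### A. Refined Superposition Coding

The ensemble of [1] is as follows. Choose joint types $Q_{UX,n}\to Q_{UX}$ with the support of $Q_{UX}$, and let $n_u=nQ_{U,n}(u)$. A *cloud* consists of the following independent parts:

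- a center, uniform on the type class of $Q_{U,n}$;
- for each $u$, a list of $M_{1u}$ independent words of length $n_u$, uniform on the type class of $Q_{X|U,n}(\cdot|u)$.

A codeword of the cloud is formed by choosing one word from each list, and writing the word from list $u$ in the positions where the center equals $u$. The code consists of $M_0$ independent clouds.

### B. Rates for DMCs

Define
$$\mathcal T_0(P)=\{\tilde P:\ \tilde P_{UX}=P_{UX},\ \tilde P_Y=P_Y,\ \ell(\tilde P)\ge\ell(P)\}.$$
The LM rate $I_{\rm LM}(Q)$ is the minimum of $I_{\tilde P}(X;Y)$ over all $\tilde P_{XY}$ that have the same two marginals as $Q\times W$ and satisfy $\ell(\tilde P)\ge\ell(Q\times W)$.

**Theorem 2** ([1, Thm. 7]). *The rate $R=R_0+\sum_uQ_U(u)R_{1u}$ is achievable whenever*
$$R_{1u}\le I_{\rm LM}(Q_u)\quad\text{for all }u\in\mathcal U,\tag{12}$$
$$R_0\le\min_{\tilde P\in\mathcal T_0(P^*)}I_{\tilde P}(U;Y)+\Big[\max_{\emptyset\ne\mathcal K\subseteq\mathcal U}\sum_{u\in\mathcal K}Q_U(u)\big(I_{\tilde P}(X;Y|U=u)-R_{1u}\big)\Big]^+.\tag{13}$$

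*Proof.* The best choice of $\mathcal K$ collects the positive summands, if there are any. The objective in (13) is therefore
$$F(\tilde P)=I_{\tilde P}(U;Y)+\sum_uQ_U(u)\big[I_{\tilde P}(X;Y|U=u)-R_{1u}\big]^+.$$
Fix $\delta>0$, and take $M_0=\lceil e^{n(R_0-\delta)}\rceil$ and $M_{1u}=\lceil e^{n_u(R_{1u}-\delta)}\rceil$. For large $n$, the code has at least $e^{n(R-3\delta)}$ codewords. Until Step 3, assume that $q>0$ on the support of $P^*$. We show that the average error probability tends to zero.

*Step 1 (Wrong clouds).* Let $\bar p_{e,0}$ be the probability that a codeword in a wrong cloud has a metric at least as large as the transmitted one. Suppose that it stays bounded away from zero along a subsequence.

Split this event according to the joint type $P_n$ of the transmitted center, codeword and output, and the corresponding joint type $\tilde P_n\in\mathcal T_0(P_n)$ of the competitor. Along a further subsequence, the most probable pairs converge to some $(P,\tilde P)$. By (10), $\tilde P\in\mathcal T_0(P)$.

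A wrong cloud produces $\tilde P_n$ exactly when two things happen. Its center must have the correct joint type with the output, and each list must contain a word with the correct joint type with its part of the output. Given the center and the output, the lists are independent. By (T2) and the union bound within each list, the cloud produces $\tilde P_n$ with probability at most
$$e^{o(n)}\,e^{-nI_{\tilde P}(U;Y)}\prod_u\min\big\{1,\ M_{1u}e^{-n_uI_{\tilde P}(X;Y|U=u)}\big\}\le e^{-nF(\tilde P)+o(n)}.\tag{14}$$
There are $M_0-1\le e^{n(R_0-\delta)}$ wrong clouds, so (T1) and (T3) give
$$\bar p_{e,0}\le\exp\Big(-n\big(D(P\|P^*)+[F(\tilde P)-R_0+\delta]^+\big)+o(n)\Big).$$
If $P\ne P^*$, the divergence is positive. If $P=P^*$, then $F(\tilde P)\ge R_0$ by (13). In either case the bound tends to zero, a contradiction. Thus $\bar p_{e,0}\to0$.

*Step 2 (The transmitted cloud).* Consider the special case of Step 1 in which $U=X\sim Q_u$ and all list rates are zero. Each cloud is then a single constant-composition codeword, and (13) reads $R_0\le I_{\rm LM}(Q_u)$.

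List $u$ of the transmitted cloud is exactly such a code, with $n_u$ in place of $n$ and $R_{1u}$ in place of $R_0$. By (12), with probability tending to one, the transmitted word has a strictly larger metric than every other word in its list, for every $u$. The metric of a codeword is the product of the metrics of its words, and the transmitted factors are positive. The transmitted codeword therefore beats all others in its cloud. Together with Step 1, this shows that the average error probability tends to zero.

*Step 3 (Vanishing metrics).* If $q=0$ at a point in the support of $P^*$, then $Q_{UX}\times P^*_Y\in\mathcal T_0(P^*)$, and (13) forces $R_0=0$. Thus $R\le R_{1u}$ for some $u$, and we may assume $R_{1u}>0$. Then $I_{\rm LM}(Q_u)>0$, so $q>0$ on the support of $Q_u\times W$; otherwise the product of the marginals would be feasible. The special case in Step 2, used with block length $n$, achieves $R_{1u}$ and hence $R$. ∎

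## IV. Conclusion

Both theorems follow from the method of types and the ordinary union bound. For the MAC, reducing the rates to (9) makes the union bound tight without changing the exponent of the probability of a match. For refined superposition coding, the maximum over subsets in (13) is the expanded form of the product (14).

## Appendix: Rounding to Joint Types

Rounding $P$ and $\tilde P$ separately may violate the constraints that link them. We instead round their difference, in a basis along which the metric does not decrease.

**Lemma 1.** *In the setting of Section II, suppose that $q>0$ on the support of $P^*$. Let $P\in\mathcal S$ satisfy $D(P\|P^*)<\infty$, and let $\tilde P\in\mathcal T_\tau(P)$. Then there are admissible pairs $(P_n,\tilde P_n)$, defined for all large $n$, that converge to $(P,\tilde P)$.*

*Proof.* For large $n$, the integer array $\lfloor(n-\sqrt n)P\rfloor$ has $X_\nu$-marginal at most $(n-\sqrt n)Q_\nu\le nQ_{\nu,n}$. Both users have the same number of symbols left over. Pair these symbols arbitrarily, attach to each pair an output of positive probability, and add the resulting triples to the array. This gives $nP_n$ for a joint type $P_n\to P$ with the required input marginals and support.

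Let $A$ be the union of the supports of $P$ and $\tilde P$. Since $\ell(\tilde P)\ge\ell(P)>-\infty$, we have $q>0$ on $A$. Let $L$ be the space of real arrays supported on $A$ for which the marginals named in the definition of $\mathcal T_\tau$ vanish. Then $\ell$ is linear on $L$, and $\tilde P-P\in L$.

Since $L$ is defined by equations with integer coefficients, it has a basis of integer arrays $b_k$. Changing signs if necessary, we may assume $\ell(b_k)\ge0$ for all $k$. Write $\tilde P-P=\sum_kc_kb_k$ and set
$$n\tilde P_n=nP_n+\sum_k\big\lceil(n-2\sqrt n)c_k\big\rceil\,b_k.$$
This integer array shares the required marginals with $nP_n$, and $\tilde P_n\to\tilde P$. Off $A$ it equals $nP_n$. On $A$ it is at least $\sqrt n\,P+(n-2\sqrt n)\tilde P-O(1)$, which is positive for large $n$. Hence $\tilde P_n$ is a joint type. Finally, because the coefficients were rounded up,
$$n\big(\ell(\tilde P_n)-\ell(P_n)\big)\ge(n-2\sqrt n)\big(\ell(\tilde P)-\ell(P)\big)\ge0.$$
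Thus $\tilde P_n\in\mathcal T_\tau(P_n)$. ∎

## References

[1] J. Scarlett, A. Martinez, and A. Guillén i Fàbregas, "Multiuser random coding techniques for mismatched decoding," *IEEE Trans. Inf. Theory*, vol. 62, no. 7, 2016. arXiv:1311.6635.

[2] J. Scarlett, A. Guillén i Fàbregas, A. Somekh-Baruch, and A. Martinez, "Information-theoretic foundations of mismatched decoding," *Found. Trends Commun. Inf. Theory*, vol. 17, 2020. arXiv:2003.11694.

[3] J. Hui, "Fundamental issues of multiple accessing," Ph.D. dissertation, MIT, 1983.

[4] I. Csiszár and J. Körner, "Graph decomposition: A new key to coding theorems," *IEEE Trans. Inf. Theory*, vol. 27, no. 1, pp. 5–12, 1981.

[5] A. Lapidoth, "Mismatched decoding and the multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 42, no. 5, pp. 1439–1452, 1996.

[6] A. Somekh-Baruch, "On achievable rates and error exponents for channels with mismatched decoding," *IEEE Trans. Inf. Theory*, vol. 61, no. 2, pp. 727–740, 2015.

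[7] J. Scarlett and A. Guillén i Fàbregas, "An achievable error exponent for the mismatched multiple-access channel," in *Allerton Conf. on Comm., Control and Comp.*, 2012.

[8] A. Nazari, A. Anastasopoulos, and S. S. Pradhan, "Error exponent for multiple-access channels: Lower bounds," *IEEE Trans. Inf. Theory*, vol. 60, no. 9, pp. 5095–5115, 2014.

[9] D. de Caen, "A lower bound on the probability of a union," *Discrete Math.*, vol. 169, pp. 217–220, 1997.

[10] M. Kanabar and J. Scarlett, "Mismatched rate-distortion theory: Ensembles, bounds, and general alphabets," arXiv:2203.15193, 2022.

[11] E. G. Kounias, "Bounds for the probability of a union, with applications," *Ann. Math. Statist.*, vol. 39, pp. 2154–2158, 1968.

[12] A. Barg, "On the asymptotic accuracy of the union bound," arXiv:cs/0412111, 2004.

[13] J. Edmonds, "Submodular functions, matroids, and certain polyhedra," in *Combinatorial Structures and Their Applications*. Gordon and Breach, 1970, pp. 69–87.

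[14] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge University Press, 2011.
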